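\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rc}{\check{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{A Yang--Baxter gate that is universal on every branching graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

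\begin{document}

\begin{abstract}
We construct a unitary solution of the constant Yang--Baxter equation on $\C^4\otimes\C^4$ which, with no other gates, is universal for quantum computation on encoded qubits. Suppose that it may be applied along the edges of a connected graph with $n$ vertices. If the graph is a path or a cycle, the gate generates a finite group, and its one-site output probabilities can be estimated classically. On every other graph it efficiently simulates arbitrary quantum circuits on $n-4$ qubits. In particular, the analogue of the Rowell--Wang conjecture for virtual braid groups is false.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a finite-dimensional Hilbert space. A \emph{Yang--Baxter gate} is a unitary operator $\Rc$ on $V\otimes V$ such that
\[
(\Rc\otimes 1)(1\otimes\Rc)(\Rc\otimes 1)=(1\otimes\Rc)(\Rc\otimes 1)(1\otimes\Rc).
\]
It defines a representation of the braid group $\Br_n$ on $V^{\otimes n}$ in which each braid word is a quantum circuit. Freedman, Larsen and Wang \cite{FLW} showed that certain Jones representations of $\Br_n$ are universal for quantum computation, but those representations are not of this local form. It is natural to ask whether a Yang--Baxter gate, used alone, can be universal.

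Kauffman and Lomonaco \cite{KL} showed that some Yang--Baxter gates on two qubits are universal once all one-qubit gates are added. By a theorem of Brylinski and Brylinski \cite{BB}, this holds for every entangling gate. Without additional gates, the evidence has been negative. The unitary solutions with $\dim V=2$ were classified by Dye \cite{Dye}. Alagic, Bapat and Jordan \cite{ABJ}, who raised the universality question, gave classical simulation algorithms for these solutions and for families in higher dimension. The Rowell--Wang conjecture \cite{RW,GR} predicts that the image of $\Br_n$ is always virtually abelian, and finite when $\Rc$ has finite order.

\textbf{Circuits on graphs.}
A braid uses the gate only on neighbouring sites of a line, while the usual circuit model allows a gate to act on any two sites. To cover both situations, we place a copy of $V$ at each vertex of a connected graph $\Gamma$ and let $\Rc$ act along the edges. We write $G_\Gamma$ for the group so generated. Paths give the braid group representations, and complete graphs give the circuit model. We call $\Gamma$ \emph{branching} if it has a vertex of degree at least three, that is, if it is neither a path nor a cycle.

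The choice of graph is known to matter for other gate sets. Matchgates can be simulated classically on a line but are universal with next-nearest-neighbour interactions \cite{JM}. Brod and Childs \cite{BC} proved that matchgates, and already the continuous family of XY interactions, are universal on encoded qubits on branching graphs. To our knowledge, no single solution of the constant Yang--Baxter equation has been shown to be universal, even on complete graphs.

\textbf{Main results.}
We answer the universality question positively for all branching graphs at once.

\begin{thm*}[Theorems~\ref{thm:line} and~\ref{thm:universal}]
There is a Yang--Baxter gate $\Rc$ of order six on $\C^4\otimes\C^4$, with entries in $\mathbb{Q}(e^{2\pi \mathrm{i}/3})$, such that the following holds for every connected graph $\Gamma$ with $n$ vertices.
\begin{enumerate}
\item If $\Gamma$ is a path or a cycle, then $G_\Gamma$ is finite. For a circuit applied to a basis state, the outcome probabilities at any one site can be estimated to additive error $\varepsilon$ by a randomized classical algorithm, in time polynomial in $n$, $1/\varepsilon$ and the length of the circuit.
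\item If $\Gamma$ is branching, then any circuit of $L$ one- and two-qubit gates on $n-4$ qubits can be simulated to error $\varepsilon$ by $O(nL\operatorname{polylog}(L/\varepsilon))$ applications of $\Rc$ along edges of $\Gamma$. The input is a basis state, and each output qubit is read at a single site.
\end{enumerate}
\end{thm*}

The virtual braid group $\VB_n$ acts on $V^{\otimes n}$, with classical crossings acting by $\Rc$ and virtual crossings by the flip. The same gate shows that the Rowell--Wang conjecture does not extend to these representations.

\begin{thm*}[Corollary~\ref{cor:virtual}]
For this gate, the image of $\Br_n$ is finite for every $n$. The image of $\VB_n$ is finite for $n\le 3$, and contains a non-abelian free group for every $n\ge 4$.
\end{thm*}

The gate is obtained by gluing two diagonal solutions along their $\mathbb{Z}/2$-symmetries. This is an instance of Reshetikhin's twisting construction \cite{Res}. On a line the twist can be removed by a change of basis of Jordan--Wigner type (Proposition~\ref{prop:untwist}), so the braid group does not detect it. At a branch vertex, two particles can get past a third in such a way that only one of them is exchanged with it. The twist then produces non-commuting rotations.

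Our results have two limits. First, universality is meant on encoded qubits, as in \cite{FLW,BC}. The gate has conserved quantities, and does not generate a dense subgroup of the full unitary group. Second, we do not prove or disprove the Rowell--Wang conjecture itself, and we do not decide whether some other gate is universal on paths or cycles.

\textbf{Convention.}
Graphs are finite, simple and connected. We write $X,Y,Z$ for the Pauli matrices on $\C^2$, with $Z\ket{0}=\ket{0}$ and $Z\ket{1}=-\ket{1}$. A subscript indicates the tensor factor on which an operator acts.

\textbf{Plan of the paper.}
Section~\ref{sec:gate} constructs the gate and checks the Yang--Baxter equation. Section~\ref{sec:tokens} describes its circuits in terms of tokens moving on a graph. Section~\ref{sec:line} treats paths and cycles, and Section~\ref{sec:branch} treats branching graphs. Section~\ref{sec:virtual} gives the application to virtual braid groups. The appendix proves the elementary density statement used in Section~\ref{sec:branch}.

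\section{A Yang--Baxter gate in dimension four}\label{sec:gate}

Let $P$ be the flip of $V\otimes V$, and let $R$ be a unitary operator on $V\otimes V$. Then $\Rc=PR$ is a Yang--Baxter gate if and only if
\begin{equation}\label{eq:YB}\tag{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
We build $R$ from two kinds of two-qubit gates.

\subsection{Rotations and controlled gates}
For a Hermitian operator $Q$ with $Q^2=1$, set
\[
r(Q):=\frac{1+Q}{2}+e^{2\pi \mathrm{i}/3}\,\frac{1-Q}{2}=e^{\pi \mathrm{i}/3}\,e^{-\pi \mathrm{i} Q/3}.
\]
This operator is unitary, and $r(Q)^3=1$. For two qubits $k$ and $i$, let
\[
C_{ki}:=\frac{1+Z_k}{2}+\frac{1-Z_k}{2}\,X_i
\]
be the controlled-NOT gate with control $k$ and target $i$. It is an involution, it commutes with $Z_k$ and $X_i$, and
\begin{equation}\label{eq:cnot}
C_{ki}Z_iC_{ki}=Z_iZ_k,\qquad C_{ki}X_kC_{ki}=X_kX_i.
\end{equation}

\subsection{The solution}

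\begin{construction}\label{con:R}
Let $V=V_a\oplus V_b$, where $V_a$ and $V_b$ are copies of $\C^2$. We call $a$ and $b$ \emph{types}, and give $V$ the basis $\ket{0}_a,\ket{1}_a,\ket{0}_b,\ket{1}_b$. Define $R$ to preserve the four summands of $V\otimes V$, and to act on them by
\[
R=\begin{cases}
r(Z_1Z_2)&\text{on }V_a\otimes V_a,\\
C_{21}&\text{on }V_a\otimes V_b,\\
C_{12}&\text{on }V_b\otimes V_a,\\
r(X_1X_2)&\text{on }V_b\otimes V_b.
\end{cases}
\]
On both mixed summands, the factor of type $b$ is the control. We set $\Rc:=PR$.
\end{construction}

\begin{prop}\label{prop:YB}
The operator $\Rc$ is a Yang--Baxter gate of order six which commutes with $P$.
\end{prop}

\begin{proof}
By construction $R$ is unitary, commutes with $P$, and has order six. Hence $\Rc^6=1$ and $\Rc^2=R^2\neq1$. Also $\Rc^3\ne 1$, since $\Rc^3$ exchanges the two mixed summands.

We check \eqref{eq:YB} on each summand of $V^{\otimes3}$. If the three types agree, the operators $R_{12},R_{13},R_{23}$ are all polynomials in the $Z_t$, or all polynomials in the $X_t$. They therefore commute.

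Otherwise exactly two types agree. One of the three operators is then a rotation $G$, and the other two are commuting involutions $C$ and $C'$. We claim that $CC'$ commutes with $G$.
\begin{itemize}
\item If the factors $i,j$ have type $a$ and $k$ has type $b$, then $G=r(Z_iZ_j)$ and $CC'=C_{ki}C_{kj}$. By \eqref{eq:cnot}, conjugation by $CC'$ sends $Z_iZ_j$ to $Z_iZ_jZ_k^2=Z_iZ_j$.
\item If the factors $k,l$ have type $b$ and $i$ has type $a$, then $G=r(X_kX_l)$ and $CC'=C_{ki}C_{li}$. Conjugation by $CC'$ sends $X_kX_l$ to $X_kX_lX_i^2=X_kX_l$.
\end{itemize}
According to the position of $G$, equation \eqref{eq:YB} has the form $GCC'=C'CG$ or the form $CGC'=C'GC$. The first is the claim. The second follows from the claim, since
\[
CGC'=C'(C'C)GC'=C'G(C'C)C'=C'GC.\qedhere
\]
\end{proof}

\section{Circuits as motions of tokens}\label{sec:tokens}

The gate $\Rc$ exchanges the types at two sites, whatever the state of the qubits. We can therefore follow a circuit by following the positions of labelled qubits.

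\begin{definition}
Let $\Gamma$ be a graph with $n$ vertices, and let $\HH_\Gamma$ be the tensor product of one copy of $V$ for each vertex. For an edge $e$, let $\Rc_e$ be $\Rc$ acting on the two ends of $e$. No orientation is needed, because $\Rc$ commutes with $P$. A \emph{circuit on $\Gamma$} is a word in the $\Rc_e$, and $G_\Gamma$ is the group that they generate.
\end{definition}

Since $\Rc^6=1$, every element of $G_\Gamma$ is given by a circuit.

Fix a set $T=A\sqcup B$ of $n$ \emph{tokens}. Those in $A$ have type $a$, and those in $B$ have type $b$. A \emph{placement} is a bijection $\pi$ from $T$ to the vertices of $\Gamma$. It determines an isometry
\[
\iota_\pi\colon(\C^2)^{\otimes T}\longrightarrow\HH_\Gamma,
\]
which puts the qubit $t$ at the vertex $\pi(t)$, in the summand $V_a$ or $V_b$ given by its type. Suppose that the tokens $s$ and $t$ occupy the ends of $e$, and let $\pi'$ be the placement obtained by exchanging them. Construction~\ref{con:R} says that
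\begin{equation}\label{eq:move}
\Rc_e\,\iota_\pi=\iota_{\pi'}R_{st},\qquad\text{where}\qquad
R_{st}=R_{ts}=\begin{cases}r(Z_sZ_t)&s,t\in A,\\ C_{st}&s\in B,\ t\in A,\\ r(X_sX_t)&s,t\in B.\end{cases}
\end{equation}

The involutions $C_{ki}$, for $k\in B$ and $i\in A$, commute with one another. For an integer matrix $N=(N_{ik})_{i\in A,\,k\in B}$, put $C(N):=\prod_{i,k}C_{ki}^{N_{ik}}$. This operator depends only on $N$ modulo two. By \eqref{eq:cnot}, it commutes with $X_i$ for $i\in A$ and with $Z_k$ for $k\in B$, and
\begin{equation}\label{eq:strings}
C(N)\,Z_i\,C(N)=Z_i\prod_{k\in B}Z_k^{N_{ik}},\qquad
C(N)\,X_k\,C(N)=X_k\prod_{i\in A}X_i^{N_{ik}}.
\end{equation}

\section{Paths and cycles}\label{sec:line}

We show that on a path or a cycle, the rotations in a circuit commute once the controlled gates have been moved past them.

\subsection{A normal form}
A path with $n\ge3$ vertices is a spanning subgraph of a cycle, so we take $\Gamma$ to be the cycle with vertex set $\mathbb{Z}/n$. Fix an initial placement $\pi$, and lift the position of each token $t$ to $\ell_t\in\{0,\dots,n-1\}$. For $i\in A$ and $k\in B$ put
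\[
h^0_{ik}:=\lfloor(\ell_i-\ell_k)/n\rfloor .
\]
Write $Z_B:=\prod_{k\in B}Z_k$ and $X_A:=\prod_{i\in A}X_i$. Let $\mathcal{Q}$ be the set of conjugates by $C(h^0)$ of the operators
\[
Z_iZ_jZ_B^{\,\delta}\quad(i\neq j\in A)\qquad\text{and}\qquad X_kX_lX_A^{\,\delta'}\quad(k\ne l\in B),\qquad \delta,\delta'\in\{0,1\}.
\]
The two displayed operators share $2\delta+2\delta'$ qubits, so they commute. Hence the elements of $\mathcal{Q}$ commute pairwise. By \eqref{eq:strings}, each of them is a product of $Z$'s or a product of $X$'s.

\begin{lemma}\label{lem:normal}
For every circuit $U$ of length $L$ on the cycle, one can compute in polynomial time an expression
\[
U\iota_\pi=\iota_{\pi'}\,C(N)\,r(Q_1)\cdots r(Q_M),\qquad M\le L,\quad Q_1,\dots,Q_M\in\mathcal{Q}.
\]
\end{lemma}

\begin{proof}
We follow the tokens in the universal cover. When $\Rc$ acts on the edge $\{v,v+1\}$, add $1$ to the lift of the token at $v$, and subtract $1$ from the lift of the token at $v+1$. At each moment let $h_{ik}:=\lfloor(\ell_i-\ell_k)/n\rfloor$.

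Distinct tokens occupy distinct vertices, so $\ell_i-\ell_k$ is never divisible by $n$. It follows that $h_{ik}$ is unchanged when only one of $i,k$ moves, and that it changes by $\pm1$ when $i$ and $k$ are exchanged. So the number $N_{ik}$ of exchanges of $i$ with $k$ up to any moment satisfies
\begin{equation}\label{eq:winding}
N_{ik}\equiv h^0_{ik}+h_{ik}\pmod 2.
\end{equation}

We prove the lemma for this matrix $N$, by induction on $L$ using \eqref{eq:move}. A gate acting on tokens of different types only updates $N$ and the placement.

Suppose that the next gate acts on $i,j\in A$, where $\ell_j=\ell_i+1+cn$ for an integer $c$. For every $k\in B$, neither $\ell_i-\ell_k$ nor $\ell_i+1-\ell_k$ is divisible by $n$, and so $h_{jk}=h_{ik}+c$. By \eqref{eq:strings} and \eqref{eq:winding},
\[
Q:=C(N)\,Z_iZ_j\,C(N)=C(h^0)\,Z_iZ_jZ_B^{\,c}\,C(h^0)\in\mathcal{Q}.
\]
Thus $r(Z_iZ_j)C(N)=C(N)r(Q)$, as required.

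Finally, suppose that the next gate acts on $k,l\in B$, where $\ell_l=\ell_k+1+cn$. Then $h_{il}=h_{ik}-c$ for every $i\in A$. In the same way, $C(N)X_kX_lC(N)=C(h^0)X_kX_lX_A^{\,c}C(h^0)$ lies in $\mathcal{Q}$.
\end{proof}

\subsection{Finiteness and classical simulation}

\begin{theorem}\label{thm:line}
Let $\Gamma$ be a path or a cycle with $n$ vertices.
\begin{enumerate}
\item The group $G_\Gamma$ is finite.
\item Suppose that a circuit of length $L$ is applied to a basis vector of $\HH_\Gamma$, and that one site is then measured in the basis of $V$. A randomized classical algorithm estimates the outcome probabilities to additive error $\varepsilon$, with success probability at least $2/3$, in time polynomial in $n$, $L$ and $1/\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\le2$ both statements follow from $\Rc^6=1$, so assume $n\ge 3$.

The space $\HH_\Gamma$ is the direct sum of $2^n$ subspaces, one for each assignment of types to the vertices. Each of them is the image of some $\iota_\pi$. In Lemma~\ref{lem:normal} there are finitely many choices of $\pi'$ and of $C(N)$. The $r(Q)$ with $Q\in\mathcal{Q}$ commute and have order three, so they generate a finite group. Hence $U\iota_\pi$ takes finitely many values as $U$ ranges over $G_\Gamma$. This proves (1).

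For (2), write the input as $\iota_\pi\ket{z}$. The token $t$ that ends at the measured site is determined by $\pi'$. Thus the type of the outcome is known, and it remains to estimate the expectation of $Z_t$. By \eqref{eq:strings}, the operator $Z':=C(N)Z_tC(N)$ is a product of $Z$'s. Let $S$ be the set of indices $s$ for which $Q_s$ anticommutes with $Z'$. Since the $Q_s$ commute with one another, the expectation equals
\[
\bra{z}\exp\Bigl(\frac{2\pi \mathrm{i}}{3}\sum_{s\in S}Q_s\Bigr)Z'\ket{z}.
\]
Here $Z'\ket{z}=\pm\ket{z}$ with a known sign, and each $Q_s$ with $s\in S$ is a product of $X$'s. For any function $f$ of the commuting operators $(X_u)_{u\in T}$, the number $\bra{z}f\ket{z}$ is the average of $f$ over $\{\pm1\}^T$. Our function has modulus one and can be evaluated in polynomial time. Averaging it over $O(\varepsilon^{-2})$ independent random points gives the estimate.
\end{proof}

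On a path, the controlled gates can be removed altogether. Let $R^0$ be defined as in Construction~\ref{con:R}, but with the identity on the two mixed summands. If we give $V_b$ the eigenbasis of $X$, then $R^0$ is diagonal.

\begin{prop}\label{prop:untwist}
For every $n$, the representations of $\Br_n$ defined by $PR$ and by $PR^0$ are unitarily equivalent.
\end{prop}

\begin{proof}
For a placement $\pi$ on the path $1,\dots,n$, let $N^\pi_{ik}$ be $1$ if $\pi(i)<\pi(k)$, and $0$ otherwise. The rule $F\iota_\pi=\iota_\pi C(N^\pi)$ does not depend on the labelling of the tokens, and it defines a unitary involution $F$ of $V^{\otimes n}$.

If two adjacent tokens have the same type, their rows or columns in $N^\pi$ agree. Then $N^{\pi'}=N^\pi$, and $C(N^\pi)$ commutes with $R_{st}$ by \eqref{eq:strings}. If the adjacent tokens are $i\in A$ and $k\in B$, then $C(N^{\pi'})\,C_{ki}\,C(N^\pi)=1$. By \eqref{eq:move}, in both cases $F\Rc_eF=(PR^0)_e$.
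\end{proof}

\section{Branching graphs}\label{sec:branch}

We now use two tokens of type $a$ as ancillas, and compute with the tokens of type $b$. Throughout this section, $\Gamma$ is a branching graph with $n$ vertices, $A=\{\alpha,\beta\}$, and $|B|=n-2$.

\subsection{Exchanges and rotations}
Since $R$ commutes with $P$, we have $\Rc^3=PR^3$ and $\Rc^4=R^4$. By \eqref{eq:move}, these powers act on two adjacent tokens as follows.
\begin{itemize}
\item The \emph{exchange} $\Rc_e^3$ is an involution which swaps the two tokens. It applies $C_{ki}$ if they are $k\in B$ and $i\in A$, and applies no gate if they have the same type.
\item The \emph{rotation} $\Rc_e^4$ leaves the tokens in place. It applies $r(Z_\alpha Z_\beta)$ if they are $\alpha$ and $\beta$, and applies $r(X_kX_l)$ if they are $k,l\in B$.
\end{itemize}

\begin{construction}\label{con:home}
Choose a spanning tree $\Theta$ of $\Gamma$ containing three edges with a common vertex. Let $v_0$ be an end of a longest path in $\Theta$. It is a leaf, and we let $v_1$ be its neighbour. Degrees below are taken in $\Theta$.
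\begin{enumerate}
\item[(I)] If $v_1$ has degree two, place $\beta$ at $v_0$ and $\alpha$ at $v_1$.
\item[(II)] If $v_1$ has degree at least three, then by maximality of the path it is adjacent to a second leaf $v_0'$. Place $\beta$ at $v_0$ and $\alpha$ at $v_0'$.
\end{enumerate}
In both cases the remaining vertices span a subtree $\Theta_0$, on which we place the tokens of $B$ in any order. Call the resulting placement $\pi_0$.
\end{construction}

We say that a circuit $U$ \emph{realizes} an operator $W$ on $(\C^2)^{\otimes T}$ if $U\iota_{\pi_0}=\iota_{\pi_0}W$. Products of realized operators are again realized.

\begin{lemma}\label{lem:realize}
For distinct $k,l\in B$, each of the following is realized by a circuit of length $O(n)$:
\begin{enumerate}
\item the operator $r(X_kX_l)$, in both cases;
\item the operator $r(Z_\alpha Z_\beta Z_kZ_l)$, in case \textup{(I)};
\item the operator $r(Z_\alpha Z_\beta Z_k)$, in case \textup{(II)}.
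\end{enumerate}
\end{lemma}

\begin{proof}
Each circuit consists of a sequence of exchanges, then one rotation, then the same exchanges in reverse order. It realizes the conjugate of the rotation by $C(N)$, where $N$ counts the exchanges between tokens of different types in the first sequence. In particular, suppose that the rotation acts on $\alpha$ and $\beta$. By \eqref{eq:strings}, the circuit then realizes
\begin{equation}\label{eq:S}
r\Bigl(Z_\alpha Z_\beta\prod_{u\in S}Z_u\Bigr),\qquad S:=\{u\in B\mid N_{\alpha u}+N_{\beta u}\text{ is odd}\}.
\end{equation}

Any transposition of two vertices of $\Theta_0$ is a product of at most $2n$ transpositions along edges of $\Theta_0$. So $O(n)$ exchanges bring $k$ and $l$ to any two prescribed vertices of $\Theta_0$, and these exchanges do not contribute to $N$.

For (1), bring $k$ and $l$ to the ends of an edge of $\Theta_0$, and apply the rotation there.

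For (3), bring $k$ to $v_1$ and exchange it with $\alpha$. Now $\alpha$ and $\beta$ are adjacent, and $S=\{k\}$ in \eqref{eq:S}.

For (2), follow the path $v_0,v_1,v_2,\dots$ in $\Theta$ as far as the first vertex $v_c$ of degree at least three. This vertex exists because $\Theta$ is not a path, and $c\ge2$. Let $w$ and $w'$ be two neighbours of $v_c$ other than $v_{c-1}$. They lie in $\Theta_0$. Bring $k$ to $w$ and $l$ to $w'$.

Next, for $j=2,\dots,c$ in turn, exchange the token at $v_j$ first with $\alpha$ and then with $\beta$. Each of these tokens meets both $\alpha$ and $\beta$, so it does not enter $S$. Now $\alpha$ is at $v_c$ and $\beta$ is at $v_{c-1}$. Make three more exchanges:
\[
\begin{array}{l|cccc}
 & v_{c-1}&v_c&w&w'\\ \hline
\text{start}&\beta&\alpha&k&l\\
\text{after the edge }v_cw&\beta&k&\alpha&l\\
\text{after the edge }v_cw'&\beta&l&\alpha&k\\
\text{after the edge }v_cv_{c-1}&l&\beta&\alpha&k
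\end{array}
\]
The tokens $\alpha$ and $\beta$ are adjacent again. The token $k$ has been exchanged with $\alpha$ but not with $\beta$, and $l$ with $\beta$ but not with $\alpha$. Thus $S=\{k,l\}$.
\end{proof}

\subsection{Universality}

\begin{theorem}\label{thm:universal}
Let $\Gamma$ be a branching graph with $n$ vertices. Put $m=n-4$ in case \textup{(I)} of Construction~\ref{con:home}, and $m=n-3$ in case \textup{(II)}. Then $m\ge1$, and there is an isometry $J\colon(\C^2)^{\otimes m}\to\HH_\Gamma$ with the following properties.
\begin{enumerate}
\item For $z\in\{0,1\}^m$, the vector $J\ket{z}$ is a basis vector, computable in polynomial time. There are vertices $u_1,\dots,u_m$, independent of $z$, such that its entry at $u_k$ is $\ket{z_k}_b$.
\item The elements of $G_\Gamma$ that preserve the image of $J$ induce a dense subgroup of $\PU(2^m)$.
\item Let $W$ be a circuit of $L$ one- and two-qubit gates on $m$ qubits, and let $0<\varepsilon<1/2$. One can compute in polynomial time a circuit $U$ on $\Gamma$, of length $O(nL\operatorname{polylog}(L/\varepsilon))$, such that $\|UJ-\lambda JW\|\le\varepsilon$ for some $\lambda$ of modulus one.
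\end{enumerate}
\end{theorem}

\begin{proof}
In case (I) the tree contains the five distinct vertices $v_0,v_1,v_c,w,w'$, and in case (II) it has at least four vertices. So $m\geq1$.

Name the tokens of $B$ as $1,\dots,m,p,q$ in case (I), and as $1,\dots,m,p$ in case (II). Define
\[
J_0\ket{z}:=\ket{0}_\alpha\,\ket{0}_\beta\,\ket{z_1}_1\cdots\ket{z_m}_m\,\ket{z_1+\dots+z_m \bmod 2}_p\,\ket{0}_q ,
\]
omitting the last factor in case (II). Set $J:=\iota_{\pi_0}J_0$. Then (1) holds with $u_k=\pi_0(k)$.

For distinct $k,l\in\{1,\dots,m\}$ we have
\[
X_kX_pJ_0=J_0X_k,\qquad X_kX_lJ_0=J_0X_kX_l,\qquad Z_\alpha Z_\beta Z_kJ_0=J_0Z_k .
\]
In case (I) we also have $Z_qJ_0=J_0$. Apply Lemma~\ref{lem:realize}, using the pair $k,q$ in its part (2). It follows that for each of the gates
\begin{equation}\label{eq:logical}
g=r(X_k),\qquad g=r(Z_k),\qquad g=r(X_kX_l)
\end{equation}
there is a circuit $U_g$ on $\Gamma$ of length $O(n)$ with $U_gJ=Jg$. By Lemma~\ref{lem:dense}, the gates \eqref{eq:logical} generate a dense subgroup of $\PU(2^m)$. This proves (2).

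For (3) we use the Solovay--Kitaev theorem \cite{DN}. It states that if a finite set closed under inverses generates a dense subgroup of $\mathrm{SU}(d)$, with $d$ fixed, then each element of $\mathrm{SU}(d)$ is within $\eta$ of a word of length $O(\operatorname{polylog}(1/\eta))$, and that such a word can be found in time $O(\operatorname{polylog}(1/\eta))$. By Lemma~\ref{lem:dense}, it applies, up to phases, to the gates \eqref{eq:logical} on one or two qubits, together with their inverses $g^{-1}=g^2$. Approximate each gate of $W$ in this way with $\eta=\varepsilon/L$, and then replace each $g$ by $U_g$.
\end{proof}

\begin{remark}
Take any sequence of branching graphs $\Gamma_n$ with $n$ vertices that can be constructed in polynomial time. Given a circuit on $\Gamma_n$ and a basis input, consider the promise problem of deciding whether a given outcome at a given site has probability at least $2/3$ or at most $1/3$. By Theorem~\ref{thm:universal}, this problem is $\mathsf{BQP}$-complete. By Theorem~\ref{thm:line}, the same problem for paths and cycles is in $\mathsf{BPP}$. Thus attaching one pendant edge to an interior vertex of a path is enough to change the answer.
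\end{remark}

\section{Local representations of virtual braid groups}\label{sec:virtual}

The virtual braid group $\VB_n$ is generated by the Artin generators $\sigma_i$ of $\Br_n$ and the adjacent transpositions $s_i$ of the symmetric group. In addition to the relations of these two groups, one imposes
\[
s_i\sigma_{i+1}s_i=s_{i+1}\sigma_is_{i+1},\qquad s_i\sigma_j=\sigma_js_i\quad\text{for }|i-j|\ge2.
\]
Every Yang--Baxter gate defines a unitary representation of $\VB_n$ on $V^{\otimes n}$, by $\sigma_i\mapsto\Rc_{i,i+1}$ and $s_i\mapsto P_{i,i+1}$.

\begin{cor}\label{cor:virtual}
For the gate of Construction~\ref{con:R}, the group $G_\Gamma$ is finite if $\Gamma$ is a path or a cycle, and contains a non-abelian free group otherwise. In particular, the image of $\Br_n$ is finite for every $n$. The image of $\VB_n$ is finite for $n\le3$, and contains a non-abelian free group for $n\ge4$.
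\end{cor}

\begin{proof}
Paths and cycles are covered by Theorem~\ref{thm:line}. If $\Gamma$ is branching, then by Theorem~\ref{thm:universal} a subgroup of $G_\Gamma$ maps onto a dense subgroup of $\PU(2^m)$, with $m\ge1$. So $G_\Gamma$ is not virtually solvable. By the Tits alternative \cite{Tits}, a complex linear group that is not virtually solvable contains a non-abelian free group.

The image of $\Br_n$ is the group of a path. The image of $\VB_n$ is generated by the group $G_{K_n}$ of the complete graph and the permutations of the tensor factors, which normalize it. So it contains $G_{K_n}$ with finite index. Finally, $K_n$ is branching exactly when $n\ge4$.
\end{proof}

\begin{remark}
In a suitable basis of $V$, the gate $PR^0$ of Proposition~\ref{prop:untwist} is a monomial matrix whose nonzero entries are cube roots of unity. It therefore generates a finite group on every graph. Hence universality in the circuit model is not determined by the equivalence classes of the braid group representations.
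\end{remark}

\begin{remark}
There are universal Yang--Baxter gates in every dimension $d\ge4$. Add a third summand $\C^{d-4}$ to $V$, and let $R$ be the identity whenever one of the two factors lies in it. On each new summand of $V^{\otimes3}$, at most one of the three operators in \eqref{eq:YB} is non-trivial, so the equation still holds. The proof of Theorem~\ref{thm:universal} is unchanged. We do not know whether there is a universal gate with $d=3$.
\end{remark}

\appendix
\section{Density of the encoded gates}

We include a proof of the density statement used above. The argument is a standard one.

\begin{lemma}\label{lem:dense}
For every $m\ge1$, the gates $r(X_k)$, $r(Z_k)$ and $r(X_kX_l)$, with $k,l\in\{1,\dots,m\}$ and $k\neq l$, generate a dense subgroup of $\PU(2^m)$.
\end{lemma}

\begin{proof}
First let $m=1$. In $\PU(2)\cong\mathrm{SO}(3)$, the elements $r(X)$ and $r(Z)$ are rotations of order three about distinct axes. The lift $e^{-\pi \mathrm{i} X/3}e^{-\pi \mathrm{i} Z/3}\in\mathrm{SU}(2)$ of their product has trace $2\cos^2(\pi/3)=1/2$. This is not an algebraic integer, so the product has infinite order. Every infinite closed proper subgroup of $\mathrm{SO}(3)$ preserves a line, and a rotation of order three preserves no line other than its axis. So the group generated is dense.

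For general $m$, let $K$ be the closure of the group generated, and let $\mathfrak{k}\subseteq\mathfrak{su}(2^m)$ be its Lie algebra. By the case $m=1$, the group $K$ contains all one-qubit gates. Hence $\mathfrak{k}$ contains $\mathrm{i}X_k$, $\mathrm{i}Y_k$ and $\mathrm{i}Z_k$. The identity
\[
r(X_kX_l)\,Z_k\,r(X_kX_l)^{-1}=-\tfrac12 Z_k-\tfrac{\sqrt3}{2}\,Y_kX_l
\]
then shows that $\mathrm{i}Y_kX_l\in\mathfrak{k}$. Conjugating by one-qubit gates, we get $\mathrm{i}Q\in\mathfrak{k}$ for every Pauli word $Q$ supported on two qubits.

We now induct on the size of the support. If $Q$ is a Pauli word supported away from $k$ and $l$, then
\[
[\,\mathrm{i}QX_k,\ \mathrm{i}Y_kZ_l\,]=-2\,\mathrm{i}QZ_kZ_l .
\]
Together with conjugation by one-qubit gates, this gives $\mathrm{i}Q\in\mathfrak{k}$ for every Pauli word $Q\neq1$. These elements span $\mathfrak{su}(2^m)$, and $\PU(2^m)$ is connected. Hence $K=\PU(2^m)$.
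\end{proof}

\begin{thebibliography}{FLW02}

\bibitem[ABJ14]{ABJ}
G.~Alagic, A.~Bapat, and S.~Jordan, \emph{Classical simulation of Yang--Baxter gates}, 9th Conference on the Theory of Quantum Computation, Communication and Cryptography (TQC 2014), LIPIcs \textbf{27} (2014), 161--175.

\bibitem[BB02]{BB}
J.-L.~Brylinski and R.~Brylinski, \emph{Universal quantum gates}, Mathematics of Quantum Computation, Chapman \& Hall/CRC, 2002, 101--116.

\bibitem[BC14]{BC}
D.~J.~Brod and A.~M.~Childs, \emph{The computational power of matchgates and the XY interaction on arbitrary graphs}, Quantum Inf. Comput. \textbf{14} (2014), 901--916.

\bibitem[DN06]{DN}
C.~M.~Dawson and M.~A.~Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006), 81--95.

\bibitem[Dye03]{Dye}
H.~A.~Dye, \emph{Unitary solutions to the Yang--Baxter equation in dimension four}, Quantum Inf. Process. \textbf{2} (2003), 117--151.

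\bibitem[FLW02]{FLW}
M.~H.~Freedman, M.~Larsen, and Z.~Wang, \emph{A modular functor which is universal for quantum computation}, Comm. Math. Phys. \textbf{227} (2002), 605--622.

\bibitem[GR14]{GR}
C.~Galindo and E.~C.~Rowell, \emph{Braid representations from unitary braided vector spaces}, J. Math. Phys. \textbf{55} (2014), 061702.

\bibitem[JM08]{JM}
R.~Jozsa and A.~Miyake, \emph{Matchgates and classical simulation of quantum circuits}, Proc. R. Soc. A \textbf{464} (2008), 3089--3106.

\bibitem[KL04]{KL}
L.~H.~Kauffman and S.~J.~Lomonaco, \emph{Braiding operators are universal quantum gates}, New J. Phys. \textbf{6} (2004), 134.

\bibitem[Res90]{Res}
N.~Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem[RW12]{RW}
E.~C.~Rowell and Z.~Wang, \emph{Localization of unitary braid group representations}, Comm. Math. Phys. \textbf{311} (2012), 595--615.

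\bibitem[Tit72]{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
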